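# Wright's island model: from equilibrium to cycles, strange attractors and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the McKean–Vlasov Wright–Fisher diffusion for infinitely many identical hosts exchanging migrants, with diallelic loci in linkage equilibrium, mutation, and constant diploid fitnesses. An isolated host is reversible, and a well-mixed population follows a gradient flow. We prove that the subdivided population is nevertheless dynamically universal. For every migration rate, arbitrarily weak selection with only pairwise epistasis reproduces on the global attractor, to any accuracy, any prescribed frequency-dependent selection dynamics. Three loci suffice for a Lorenz attractor. With two loci, the invariant law can be unique while an open and dense set of solutions approach periodic orbits. We also determine when Wright's formula describes the stationary state of a large finite system of hosts: it does for one locus under arbitrary selection, and it can fail for two.

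MSC: Primary 60K35; secondary 92D10, 92D15, 37L25.

## 1. Introduction

Consider a sexually reproducing parasite living in a large community of identical hosts. Inside each host, allele frequencies change through mutation, selection and random genetic drift. Transmission replaces a fraction of the residents by migrants drawn from the whole community. The fitness of a genotype is a constant, the same in all hosts and at all times. Does such a population settle down?

The question has a simple experimental form. Keep many small laboratory populations under identical conditions. At regular times, pool a few individuals from each and redistribute them at random. Nothing in this protocol imposes a rhythm or favours a genotype for being rare, so one expects the pooled allele frequencies to converge.

This is Wright's island model [23, 24], the setting of his shifting balance theory (see [3, 9]). It is classically analysed by freezing the migrant pool, writing down Wright's stationary density for one host, and asking that its mean reproduce the pool. This procedure presupposes convergence to equilibrium.

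Cordero, Jorquera, Olivero and Videla [7] developed a framework for two-level host–pathogen dynamics and proved ergodicity and uniform-in-time propagation of chaos under a contraction condition. Their case study, the self-stabilizing Wright–Fisher diffusion, is the island model with one locus and no selection. They stress that, in general, neither uniqueness of the invariant law nor convergence to it is easy to decide. Haploid selection at one locus can be treated by duality [10], and other mean-field Wright–Fisher equations have several invariant laws [8].

Here we determine what can happen under constant diploid selection.

- **Many loci.** Every robust finite-dimensional behaviour occurs, at any migration rate, under arbitrarily weak selection and with only pairwise epistasis. This is our main result.
- **Three loci.** There can be a Lorenz attractor.
- **Two loci.** The population can cycle although it has exactly one invariant law. The stationary state of a large finite system then stays away from Wright's distribution.
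- **One locus.** The stationary state of a large finite system is always described by Wright's distributions.

These results contrast with the theory of well-mixed populations, where weak selection generically leads to convergence [17]. The cycles of Akin [1] and Hastings [12], and the cycles and chaos recently found by Weissman [22], rely on linkage disequilibrium. Our model has none within hosts.

Noise-induced oscillations of McKean–Vlasov equations go back to Scheutzow [19]; see [14] for a non-rigorous study with multiplicative noise. The work closest to ours in method is that of Luçon and Poquet [16]. For additive noise, linear attraction to the mean and a small drift, they construct a locally stable invariant manifold on which the mean follows a Gaussian average of the drift. A Gaussian average of a gradient is again a gradient. In the island model one averages over Beta laws instead, and we show that this destroys the gradient structure. For one locus, the averaging is known to produce an effective dominance coefficient [6]. The idea of realising prescribed vector fields on invariant manifolds has been used for ecological equations [15, 20].

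Section 2 introduces the model and states the results. Section 3 reduces the dynamics under weak selection to an ordinary differential equation. Section 4 proves universality, and Section 5 treats two and three loci. Section 6 deals with finitely many hosts, and Section 7 lists open questions. A technical proof is deferred to Appendix A.

## 2. Preliminaries and main results

### 2.1. Notations and preliminaries

We write $Q_L=[0,1]^L$ and use the $\ell^1$-norm $|\cdot|$ on $\mathbb R^L$. The space $\mathcal P$ of probability measures on $Q_L$ is compact for the Wasserstein distance $\mathrm{Was}$ of order one. For $\mu\in\mathcal P$, its mean is $m(\mu)\in Q_L$, and $\langle\mu\rangle_n=\int x^n\,d\mu$ for $n\in\mathbb N_0^L$.

For a map $h$ from a convex set into a Banach space and $r\ge1$, we denote by $\|h\|_r$ its $C^{r,1}$-norm. This is the maximum of the supremum norms of $h,Dh,\dots,D^rh$ and the Lipschitz constant of $D^rh$. For a map into $\ell^\infty$, it is the supremum of the norms of the coordinates. Constants $C$ may change from line to line.

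The *global attractor* of a continuous semiflow $S$ on a compact metric space $E$ is $\mathcal A(S)=\bigcap_{t\ge0}S_tE$. It satisfies $S_t\mathcal A(S)=\mathcal A(S)$ and contains every limit point of a sequence $S_{t_n}e_n$ with $t_n\to\infty$.

A vector field $G$ on $\mathbb R^d$ with $\|G\|_1<\infty$ is *inward* if, for each $k$, we have $G_k>0$ on the face $\{z_k=0\}$ of $Q_d$ and $G_k<0$ on the face $\{z_k=1\}$. Its flow $\varphi$ then induces a semiflow on $Q_d$, whose global attractor $\mathcal A(G)$ lies in the interior of $Q_d$.

**Definition 2.1 (Reduction).** A continuous map $p:E\to Q_d$ *reduces* $S$ to the inward field $G$ if:

- **(R1)** for every $e\in E$ there is $z\in\mathbb R^d$ such that $|p(S_te)-\varphi_tz|\to0$ exponentially fast;
- **(R2)** $p$ maps $\mathcal A(S)$ homeomorphically onto $\mathcal A(G)$, and $p\circ S_t=\varphi_t\circ p$ on $\mathcal A(S)$.

In this situation $p$ maps the $\omega$-limit set of $e$ homeomorphically onto that of $z$.

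### 2.2. Main results

There are $L$ diallelic loci, and $x_i$ is the frequency of allele $0$ at locus $i$ within a host. The parameters are a migration rate $\gamma>0$, mutation rates $\theta=(\theta_{0,i},\theta_{1,i})_{i\le L}$, always positive, and a *landscape* $W\in C^2(Q_L)$.

We call $W$ *diploid* if it is a polynomial of degree at most two in each variable. These are exactly the mean fitness functions
$$W(x)=\sum_{g\in\{0,1,2\}^L}w_g\prod_{i=1}^L\binom2{g_i}x_i^{g_i}(1-x_i)^{2-g_i}$$
for constant scaled genotype fitnesses $w_g$, under random mating and linkage equilibrium. We call $W$ *pairwise* if each of its monomials involves at most two loci. The within-host drift is
$$b_i(x)=\theta_{0,i}(1-x_i)-\theta_{1,i}x_i+x_i(1-x_i)\,\partial_iW(x).$$

A system of $M$ hosts, with empirical measure $\hat\mu_t=M^{-1}\sum_j\delta_{X^j(t)}$, evolves by
$$dX^j_i=\big[b_i(X^j)+\gamma\big(m_i(\hat\mu_t)-X^j_i\big)\big]dt+\sqrt{X^j_i(1-X^j_i)}\,dB^j_i,\tag{2.1}$$
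with independent Brownian motions $B^j_i$. Its McKean–Vlasov limit is
$$dX_i=\big[b_i(X)+\gamma(\mathbb E[X_i]-X_i)\big]dt+\sqrt{X_i(1-X_i)}\,dB_i.\tag{2.2}$$

Suppose two $[0,1]$-valued processes $X,Y$ have drifts $\alpha,\alpha'$, diffusion coefficient $\sqrt{x(1-x)}$ and the same driving Brownian motion. Then $X-Y$ has no local time at $0$ [18, Ch. IX, §3], so that
$$d|X-Y|=\operatorname{sgn}(X-Y)(\alpha-\alpha')\,dt+dN,\qquad d\langle N\rangle\le dt/4,\tag{2.3}$$
for a continuous martingale $N$. With Gronwall's lemma, this gives the usual Yamada–Watanabe uniqueness and comparison results, and Lipschitz dependence on the initial law. A Picard iteration on the mean then shows that (2.2) is well posed. It defines a continuous semiflow on $\mathcal P$, which we call the *island semiflow with parameters $(W,\theta)$*. The rate $\gamma>0$ is fixed and arbitrary throughout.

If $\mathbb E[X]$ is replaced by a constant $p\in Q_L$, then (2.2) is reversible with respect to *Wright's distribution*
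$$\pi_p(dx)\propto e^{2W(x)}\prod_{i=1}^Lx_i^{2\theta_{0,i}+2\gamma p_i-1}(1-x_i)^{2\theta_{1,i}+2\gamma(1-p_i)-1}\,dx.$$
We call $\pi_p$ *self-consistent* if $m(\pi_p)=p$. Such a distribution exists by Brouwer's theorem, and it is invariant for (2.2).

#### 2.2.1. Weak selection

For $m\in Q_L$, let $\beta_m=\bigotimes_i\mathrm{Beta}(2\gamma m_i,2\gamma(1-m_i))$, with a Dirac factor when $m_i\in\{0,1\}$. Put
$$\kappa=\frac{2\gamma}{2\gamma+1},\qquad\varrho=\frac{2\gamma+1}{2\gamma+2},\qquad\hat x=\tfrac12+\varrho\big(x-\tfrac12\big).$$
For diploid $W$, define $V(m)=\kappa\int W\,d\beta_m$ and
$$F_i(m)=\theta_{0,i}(1-m_i)-\theta_{1,i}m_i+m_i(1-m_i)\,(\partial_iV)(m_1,\dots,\hat m_i,\dots,m_L).\tag{2.4}$$

**Theorem 2.2 (Reduction to the mean frequencies).** Let $W$ be diploid and $r\ge1$. For all small $\varepsilon>0$, the mean $m$ reduces the island semiflow with parameters $(\varepsilon W,\varepsilon\theta)$ to an inward field $\varepsilon F^\varepsilon$. On $Q_L$ we have $F^\varepsilon=F+\Delta^\varepsilon$, where $\Delta^\varepsilon:\mathbb R^L\to\mathbb R^L$ satisfies $\|\Delta^\varepsilon\|_r\le C\varepsilon$.

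If $\varrho$ were $1$, then (2.4) would be Wright's gradient system. Since $\varrho<1$, each locus responds to the slope of $V$ at a displaced point, and different loci use different points. All our constructions rest on this displacement.

#### 2.2.2. Many loci

The general equation for mutation and frequency-dependent selection at $d$ loci is $\dot z=G(z)$, where
$$G_k(z)=\vartheta_{0,k}(1-z_k)-\vartheta_{1,k}z_k+z_k(1-z_k)s_k(z),\tag{2.5}$$
with $\vartheta_{0,k},\vartheta_{1,k}>0$ and arbitrary $s_k\in C^\infty(\mathbb R^d)$.

**Theorem 2.3 (Universality).** Let $G$ be as in (2.5), and let $r\ge1$ and $\eta>0$. There exist $L\ge d$, a pairwise diploid landscape $W$, mutation rates $\theta$ and a constant $c>0$ with the following property. For all small $\varepsilon>0$, the map $\mu\mapsto(m_1(\mu),\dots,m_d(\mu))$ reduces the island semiflow with parameters $(\varepsilon W,\varepsilon\theta)$ to an inward field $c\,\varepsilon\,G^\varepsilon$ such that
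$$\|G^\varepsilon-G\|_r\le\eta\quad\text{on }Q_d.$$

Every smooth vector field on a closed ball in $(0,1)^d$ is the restriction of a field (2.5). Hence any behaviour that persists under small smooth perturbations occurs in the island model, for instance any hyperbolic attractor or any finite number of stable cycles. The theorem is global: it describes the fate of every initial law.

#### 2.2.3. Two and three loci

**Theorem 2.4 (Uniqueness without ergodicity).** For $L=2$ there are a diploid $W$ and rates $\theta$ such that, for all small $\varepsilon>0$, the island semiflow with parameters $(\varepsilon W,\varepsilon\theta)$ has the following properties.

1. It has exactly one invariant law $\pi^*$, which is a self-consistent Wright distribution.
2. The initial laws attracted to $\pi^*$ form a closed, nowhere dense subset of $\mathcal P$.
3. The $\omega$-limit set of every other initial law is a non-constant periodic orbit.

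For three loci we use Tucker's theorem [21] (see also [2]) on the field
$$\mathrm{Lor}(\xi)=\big(10(\xi_2-\xi_1),\ 28\xi_1-\xi_2-\xi_1\xi_3,\ \xi_1\xi_2-\tfrac83\xi_3\big).$$
This field has a bounded open trapping region whose maximal invariant set is a transitive singular-hyperbolic attractor, and the same holds for every field that is $C^2$-close to it there. We call these attractors, up to affine changes of space and rescaling of time, *Lorenz attractors*.

**Theorem 2.5 (Strange attractors).** For $L=3$ there are a diploid $W$ and rates $\theta$ such that the following holds for all small $\varepsilon>0$. The island semiflow with parameters $(\varepsilon W,\varepsilon\theta)$ has a compact invariant set that attracts every law in a neighbourhood, and on which it is conjugate, through $m$, to the flow on a Lorenz attractor.

#### 2.2.4. Finitely many hosts

The system (2.1) is a Feller process on a compact space, so it has a stationary distribution. Let $\Pi_M$ be the law of $\hat\mu_0$ under any such distribution. A *limiting state* is a limit point $\Pi$ of $(\Pi_M)$ as $M\to\infty$.

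**Theorem 2.6 (The range of Wright's formula).**

1. Let $L=1$, with $\theta$ and $W\in C^2([0,1])$ arbitrary. There are finitely many self-consistent Wright distributions, and every limiting state is carried by them.
2. Let $L=2$, with the parameters of Theorem 2.4 and $\varepsilon$ small. Every limiting state is carried by non-constant periodic orbits, and gives no mass to some neighbourhood of $\pi^*$.

**Remark 2.7.** In the second case, uniform-in-time propagation of chaos fails even at equilibrium. Start the hosts independently with law $\pi^*$. If $\sup_t\mathbb E[\mathrm{Was}(\hat\mu_t,\pi^*)]$ tended to $0$, time averaging would produce stationary distributions with $\Pi_M\to\delta_{\pi^*}$.

## 3. Weak selection: reduction to the mean frequencies

In this section we prove Theorem 2.2. We work with weighted moments instead of densities. This avoids the singularities at the boundary of $Q_L$ and covers all initial laws at once.

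### 3.1. A slow–fast lemma

The following lemma will be used twice. Its proof, by the Lyapunov–Perron method (see [13]), is given in Appendix A. Let $I$ be a finite or countable set, and let $\mathbb B$ be the closed ball of radius $3$ in $\ell^\infty(I)$.

**Lemma 3.1.** For $d,r\ge1$ there is $\eta_0=\eta_0(d,r)>0$ such that, for every $A\ge1$, there are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $S$ be a continuous semiflow on a compact metric space $E$. Let $(p,y):E\to Q_d\times\mathbb B$ be injective, with continuous coordinates. Assume:

(a) Along every orbit,
$$\dot p=\varepsilon f(p,y),\qquad\dot y_n=-\lambda_n\big(y-\Gamma(p)y-\varepsilon g(p,y)\big)_n\quad(n\in I),$$
with constants $\lambda_n\ge1/A$.

(b) The maps $f,g$ are defined on $\mathbb R^d\times\mathbb B$ with $\|f\|_r,\|g\|_r\le A$. The operator-valued map $\Gamma$ is defined on $\mathbb R^d$ with $\|\Gamma\|_r\le\eta_0$.

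(c) On the faces of $Q_d$, $f_k(z,0)\ge1/A$ if $z_k=0$, and $f_k(z,0)\le-1/A$ if $z_k=1$.

(d) There is a continuous $\iota:Q_d\to E$ with $p\circ\iota=\mathrm{id}$.

Then $p$ reduces $S$ to an inward field $G$ with $\|\varepsilon^{-1}G-f(\cdot,0)\|_r\le C\varepsilon$. In (R1) one can take $z=\Theta(e)$, where $\Theta:E\to\mathbb R^d$ is continuous, $\Theta\circ S_t=\varphi_t\circ\Theta$, and $\Theta=p$ on $\mathcal A(S)$. Moreover,
$$\Theta(e)=\Theta(e')\ \Longrightarrow\ |p(e)-p(e')|\le C\varepsilon\|y(e)-y(e')\|.$$

In the applications, $f,g,\Gamma$ are first defined for $p\in[-1,2]^d$. We then compose them with a fixed smooth map $\mathbb R^d\to[-1,2]^d$ that has bounded derivatives and is the identity on $Q_d$. This multiplies their norms by at most a constant depending on $d$ and $r$.

### 3.2. The averaged drift

**Lemma 3.2.** If $W$ is diploid, then $\int b\,d\beta_m=F(m)$. The map $W\mapsto V$ is a bijection of the space of diploid landscapes, and also of the subspace of pairwise ones.

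*Proof.* If $X\sim\mathrm{Beta}(2\gamma m,2\gamma(1-m))$, then $\mathbb E[X]=m$ and
$$\mathbb E[X(1-X)]=\kappa\,m(1-m),\qquad\mathbb E[X(1-X)(1-2X)]=\kappa^2\varrho\,m(1-m)(1-2m).$$
Write $\bar q(m)=\mathbb E[q(X)]$. The map $q\mapsto\bar q$ is diagonal in the basis $1,\ x,\ x(1-x)$, with eigenvalues $1,1,\kappa$. On this basis the formulas above give
$$\mathbb E[X(1-X)q'(X)]=\kappa\,m(1-m)\,\bar q\,'(\hat m).$$
Both claims follow by taking tensor products. ∎

We may therefore specify a model by choosing $V$ instead of $W$.

### 3.3. Proof of Theorem 2.2

Set
$$\nu_{n,i}(m)=\binom{n_i}2+\gamma n_im_i,\qquad\lambda_n=\sum_i\Big[\binom{n_i}2+\gamma n_i\Big]\ge\gamma|n|.$$
Let $\mu$ be a solution with parameters $(\varepsilon W,\varepsilon\theta)$, and write $m=m(\mu)$. With $e_i$ the unit vectors, Itô's formula gives
$$\frac d{dt}\langle\mu\rangle_n=-\lambda_n\langle\mu\rangle_n+\sum_i\nu_{n,i}(m)\langle\mu\rangle_{n-e_i}+\varepsilon\sum_in_i\int x^{n-e_i}b_i\,d\mu.\tag{3.1}$$
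In particular, $\dot m=\varepsilon\int b\,d\mu$. The moments of $\beta_m$ are the polynomials
$$\beta^{(n)}(m)=\prod_i\prod_{l=0}^{n_i-1}\frac{2\gamma m_i+l}{2\gamma+l},$$
and they satisfy $\lambda_n\beta^{(n)}=\sum_i\nu_{n,i}\beta^{(n-e_i)}$.

For a constant $R\ge3$, define
$$y_n(\mu)=R^{-|n|}\big(\langle\mu\rangle_n-\beta^{(n)}(m)\big).$$
This vanishes for $|n|\le1$, and we take $I=\{n:|n|\ge2\}$. The map $(m,y)$ is injective, because moments determine a law on $Q_L$, and $\|y\|\le1$.

On the complex polydisc $\{|m_i|\le3\}$ we have $|\beta^{(n)}|\le3^{|n|}$. By Cauchy's estimates,
$$\sup_nR^{-|n|}\|\beta^{(n)}\|_{r+1}<\infty\quad\text{on }[-1,2]^L.\tag{3.2}$$

Substituting $\langle\mu\rangle_k=\beta^{(k)}(m)+R^{|k|}y_k$ for every moment puts (3.1) in the form (a), with $f(m,y)=\int b\,d\mu$ and
$$(\Gamma(m)y)_n=\frac1{R\lambda_n}\sum_i\nu_{n,i}(m)\,y_{n-e_i},$$
$$g_n(m,y)=\frac{R^{-|n|}}{\lambda_n}\Big[\sum_in_i\int x^{n-e_i}b_i\,d\mu-\nabla\beta^{(n)}(m)\cdot f(m,y)\Big].$$

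The map $\Gamma$ is affine in $m$, with operator norm at most $2/R$ on $[-1,2]^L$. We fix $R$ so large that the bound on $\Gamma$ in (b) holds.

The map $f$ is a polynomial in $m$ and finitely many $y_k$. The integrals in $g_n$ involve a bounded number of moments, each of order at most $|n|+\deg b$. Since $n_i/\lambda_n\le1/\gamma$, the bound (3.2) shows that $\sup_n\|g_n\|_r<\infty$. Neither $f$ nor $g$ depends on $\varepsilon$, so (b) holds.

Lemma 3.2 gives $f(\cdot,0)=F$ on $Q_L$, and (c) follows because the mutation rates are positive. Finally, (d) holds with $\iota(m)=\beta_m$. Lemma 3.1 now proves the theorem. ∎

Since $x^n$ is $|n|$-Lipschitz on $Q_L$, the bound (3.2) also shows that $y$ is $\mathrm{Was}$-Lipschitz. The map $\Theta:\mathcal P\to\mathbb R^L$ of Lemma 3.1 therefore satisfies
$$\Theta(\mu)=\Theta(\nu)\ \Longrightarrow\ |m(\mu)-m(\nu)|\le C\varepsilon\,\mathrm{Was}(\mu,\nu),\tag{3.3}$$
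with $C$ independent of $\varepsilon$.

## 4. Many loci: universality

We add auxiliary loci carrying rare alleles. For an allele of frequency near $0$, formula (2.4) separates two effects. Its influence on the other loci depends on the slope of $V$ at $0$. Its own growth rate depends on the slope at $\hat0=(1-\varrho)/2>0$. A quadratic can have any two prescribed slopes at these points.

*Proof of Theorem 2.3.* There are four steps.

**Step one – Approximation of the selection functions.** Fix $0<a_0\le\hat0/4$, so small that $\Gamma(z)=-\operatorname{diag}(a_j\cdot z)_j$ satisfies the bound in Lemma 3.1(b) whenever all $|a_j|\le a_0$. This choice does not depend on the number of vectors $a_j\in\mathbb R^d$.

Consider the closed linear span, for $\|\cdot\|_r$ on $Q_d$, of the functions $z\mapsto(1+a\cdot z)^{-1}$ with $|a|\le a_0$. Taking difference quotients, we see that it contains all their derivatives in $a$ at $a=0$. These are the functions $(-1)^{|n|}|n|!\,z^n$. The closed span thus contains all polynomials, and hence all smooth functions.

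We can therefore choose $a_1,\dots,a_J$ with $|a_j|\le a_0$ and real numbers $c_{jk}$ with the following property. Writing $\ell_j(z)=1+a_j\cdot z$, the field
$$\tilde G_k(z)=\vartheta_{0,k}(1-z_k)-\vartheta_{1,k}z_k+z_k(1-z_k)\sum_{j=1}^J\frac{c_{jk}}{\ell_j(z)}$$
satisfies $\|\tilde G-G\|_r\le\eta/2$ on $Q_d$.

**Step two – The landscape.** Fix $\zeta>0$ with $2\zeta\sum_k|c_{jk}|\le\hat0/4$ for all $j$. Let $q_{jk}$ be the quadratic polynomial with
$$q_{jk}(0)=0,\qquad q_{jk}'(0)=\zeta c_{jk},\qquad q_{jk}'(\hat0)=-a_{jk}.$$
On $[0,1]$ we have $|q'_{jk}|\le(2\zeta|c_{jk}|+|a_{jk}|)/\hat0$, and so $\sum_k|q_{jk}'|\le1/2$.

Put $L=d+J$, write the mean frequencies as $(z,x)\in Q_d\times Q_J$, and set
$$V(z,x)=\sum_{j,k}z_k\,q_{jk}(x_j).$$
By Lemma 3.2, this comes from a pairwise diploid $W$.

Let $\delta\in(0,1/2)$, to be fixed later. Give locus $k\le d$ the mutation rates $(\delta\zeta\vartheta_{0,k},\delta\zeta\vartheta_{1,k})$, and each auxiliary locus the rates $(\delta,1-\delta)$. For $\varepsilon$ small, depending on $\delta$, Theorem 2.2 applies with $\|\Delta^\varepsilon\|_r\le\delta^2$. On $Q_L$, the flow of $F^\varepsilon$ is given by
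$$\begin{aligned}\dot z_k&=\delta\zeta\big(\vartheta_{0,k}(1-z_k)-\vartheta_{1,k}z_k\big)+z_k(1-z_k)\sum_jq_{jk}(x_j)+\Delta^\varepsilon_k,\\ \dot x_j&=\delta-x_j+x_j(1-x_j)\sum_kz_k\,q_{jk}'(\hat0+\varrho x_j)+\Delta^\varepsilon_{d+j}.\end{aligned}\tag{4.1}$$

**Step three – Elimination of the auxiliary loci.** By (4.1), $\dot x_j\le\delta+\delta^2-x_j/2$. Hence $E=Q_d\times[0,3\delta]^J$ is forward invariant and absorbs $Q_L$ in bounded time. In particular, the semiflows on $E$ and on $Q_L$ have the same global attractor.

On $E$, put $\xi_j=x_j/\delta$ and $y_j=\xi_j-1/\ell_j(z)$, so that $|y_j|\le3$. Below, $O(\delta)$ denotes a function of $(z,y)\in[-1,2]^d\times\mathbb B$ whose norm $\|\cdot\|_r$ is at most $C\delta$, with $C$ independent of $\delta$ and $\varepsilon$. By the choice of $q_{jk}$,
$$q_{jk}(\delta\xi_j)=\delta\big(\zeta c_{jk}\xi_j+O(\delta)\big),\qquad\sum_kz_k\,q_{jk}'(\hat0+\varrho\delta\xi_j)=-a_j\cdot z+O(\delta).$$
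Also $\Delta^\varepsilon(z,\delta\xi)/\delta=O(\delta)$. Thus (4.1) becomes
$$\dot z_k=\delta\Big[\zeta\tilde G_k(z)+\zeta z_k(1-z_k)\sum_jc_{jk}y_j+O(\delta)\Big],\qquad\dot\xi_j=1-\ell_j(z)\xi_j+O(\delta).$$
Since $\dot z=O(\delta)$, the second equation yields
$$\dot y_j=-\big(y_j+(a_j\cdot z)y_j\big)+O(\delta).$$

The hypotheses of Lemma 3.1 now hold with small parameter $\delta$, rates $\lambda_j=1$, the operator $\Gamma$ of Step one, and $\iota(z)=(z,0)$. The constant $A$ can be chosen independently of $\delta$ and $\varepsilon$ once $\delta$ is small. Therefore $(z,x)\mapsto z$ reduces (4.1) on $E$ to a field $\delta\zeta G^\varepsilon$ with $\|G^\varepsilon-\tilde G\|_r\le C\delta$ on $Q_d$. Fix $\delta$ so small that the lemma applies and $C\delta\le\eta/2$.

**Step four – Composition.** Composing the two conjugacies gives (R2), with $c=\delta\zeta$. For (R1), the mean of any solution of (2.2) is exponentially close to an orbit of $\varepsilon F^\varepsilon$. This orbit approaches $\mathcal A(F^\varepsilon)$, so it eventually lies in $Q_L$, and then in $E$. By Step three, its first $d$ coordinates are exponentially close to an orbit of $c\,\varepsilon\,G^\varepsilon$. ∎

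## 5. Cycles and Lorenz attractors: two case studies

We now give explicit landscapes with few loci. Throughout, $\Theta$ is the map from Section 3.3.

### 5.1. Two loci

*Proof of Theorem 2.4.* Write $u=m_1-\frac12$ and $v=m_2-\frac14$. For a large constant $K$, take
$$V=\frac{Ku^2}{2\varrho}+u\,q(m_2),\qquad q(m_2)=-8v+\frac{32v^2}{1-\varrho},$$
with $\theta_{0,1}=\theta_{1,1}=K/8-1$, $\theta_{0,2}=1/4$ and $\theta_{1,2}=3/4$. Then (2.4) reads
$$F_1=2u-Ku^3+\big(\tfrac14-u^2\big)q(m_2),\qquad F_2=-v+m_2(1-m_2)\,u\Big(8+\frac{64\varrho v}{1-\varrho}\Big).$$

The point $u=v=0$ is a zero of $F$. The Jacobian there is
$$\begin{pmatrix}2&-2\\3/2&-1\end{pmatrix},$$
which has trace $1$ and determinant $1$. So this zero is a hyperbolic source.

It is the only zero in $Q_2$ when $K$ is large. Indeed, $F_1=0$ forces $u=O(K^{-1/3})$. The equation $F_2=0$ gives $v=O(u)$, and then $v=\frac32u+O(u^2)$, with constants independent of $K$. Hence
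$$0=F_1=-u\big(1+Ku^2+O(u)\big),$$
and so $u=v=0$. We fix such a $K$.

For small $\varepsilon$, the field $F^\varepsilon$ also has a single zero $p^*$ in $Q_2$. It is a hyperbolic source and tends to $(\frac12,\frac14)$ as $\varepsilon\to0$. Invariant laws lie in $\mathcal A(S)$, so by (R2) there is exactly one. Since a self-consistent Wright distribution exists, part 1 follows.

If $\Theta(\mu)=p^*$, then $S_t\mu\to\pi^*$. Otherwise, the $\omega$-limit set of $\Theta(\mu)$ is a compact subset of $Q_2$ that does not contain the source $p^*$. By the Poincaré–Bendixson theorem it is a non-constant periodic orbit, and (R2) gives part 3.

The set $\Theta^{-1}(p^*)$ is closed. Given $\mu$ in this set, choose a Dirac mass $\nu$ with $|m(\nu)-m(\mu)|\ge1$, and put $\mu^s=(1-s)\mu+s\nu$ for $0<s\le1$. Then $|m(\mu^s)-m(\mu)|\ge s$ and $\mathrm{Was}(\mu^s,\mu)\le2s$. For small $\varepsilon$, (3.3) shows that $\Theta(\mu^s)\ne p^*$. This proves part 2. ∎

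### 5.2. Three loci

*Proof of Theorem 2.5.* Let $p=1/4$, so that $\hat p\ne p$. Choose quadratic polynomials $P,N,D$ with
$$P(p)=0,\quad P'(p)=1,\quad P'(\hat p)=0,$$
$$N(p)=N'(p)=0,\quad N'(\hat p)=1,\qquad D'(\hat x)=x-p\ \text{ for all }x.$$
At $x=p+\delta\xi$, these satisfy
$$P(x)=\delta\xi+O(\delta^2),\quad P'(\hat x)=O(\delta),\quad N(x)=O(\delta^2),\quad N'(\hat x)=1+O(\delta),\quad D'(\hat x)=\delta\xi.$$

Write $P_i=P(m_i)$, and similarly for $N$ and $D$. Take all mutation rates equal to $\delta^3$, and set
$$V=\delta\big(10N_1P_2+28N_2P_1-10D_1-D_2-\tfrac83D_3\big)-N_2P_1P_3+N_3P_1P_2.$$
This polynomial is diploid.

Put $m_i=p+\delta\xi_i$. In (2.4), every term in which a factor $P$ is differentiated is $O(\delta^3)$. The other terms show that $\dot m=F(m)$ becomes
$$\dot\xi=\tfrac3{16}\,\delta\,\big(\mathrm{Lor}(\xi)+O(\delta)\big).$$
The error is a polynomial in $\xi$ of bounded degree with coefficients $O(\delta)$.

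Choose first $\delta$ and then $\varepsilon$ small, and apply Theorem 2.2 with $r=2$. By Tucker's theorem, $F^\varepsilon$ has a Lorenz attractor $\Lambda$ with an open trapping region $U\subset Q_3$. Since $\Lambda\subset\mathcal A(F^\varepsilon)$, it lifts by (R2) to a compact invariant set $\tilde\Lambda\subset\mathcal P$. The open set $\Theta^{-1}(U)$ contains $\tilde\Lambda$, and each of its points has its $\omega$-limit set in $\tilde\Lambda$. ∎

## 6. Finitely many hosts: the range of Wright's formula

This section proves Theorem 2.6. Both parts rest on a principle in the spirit of Freidlin and Wentzell [11]: a limiting state cannot charge a point from which a trap can be entered at arbitrarily small cost.

### 6.1. Concentration and traps

**Lemma 6.1.** For $T,\eta>0$ there is $c>0$ such that, for all large $M$ and every initial configuration,
$$\mathbb P\big(\mathrm{Was}(\hat\mu_T,S_T\hat\mu_0)>\eta\big)\le e^{-cM}.$$

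*Proof.* Let $\bar X^j$ solve (2.1) with $m(\hat\mu_t)$ replaced by $m(S_t\hat\mu_0)$, with the same starting point and Brownian motion as $X^j$. These processes are independent, and their empirical measure $\bar\mu_t$ has expectation $S_t\hat\mu_0$. Put $\rho_t=\mathrm{Was}(\bar\mu_t,S_t\hat\mu_0)$ and $Z=\rho_T+\int_0^T\rho_t\,dt$.

Apply (2.3) and Gronwall's lemma to $M^{-1}\sum_j|X^j-\bar X^j|$. This gives
$$\mathrm{Was}(\hat\mu_T,S_T\hat\mu_0)\le C\Big(Z+\sup_{t\le T}|N_t|\Big),$$
where $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_T\le LT/(4M)$. The exponential martingale inequality controls $N$.

To control $Z$, cut $Q_L$ into finitely many small cells. The $\bar\mu_t$-mass of each cell has variance at most $1/M$, so $\mathbb E[Z]\to0$ uniformly in the initial configuration. Changing one path $\bar X^j$ changes $Z$ by at most $L(T+1)/M$. McDiarmid's inequality finishes the proof. ∎

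It follows that every limiting state is invariant under $S$. By Poincaré's recurrence theorem, it is carried by the *recurrent* laws, that is, those belonging to their own $\omega$-limit set.

For $h\in\mathbb R^L$, let $S^h$ be the semiflow obtained by adding $h\cdot x$ to the landscape.

**Lemma 6.2.** Let $U\subset\mathcal P$ be open, and suppose that for some $T>0$ we have $S_t\overline U\subset U$ for all $t\ge T$. Let $\mu\notin\overline U$. Assume that
$$\inf\big\{|h|^2\tau:\ S_tS^h_\tau\mu\in U\text{ for some }t\ge0\big\}=0,$$
where the infimum is over $h\in\mathbb R^L$ and $\tau>0$. Then $\mu$ lies outside the support of every limiting state.

*Proof.* The compact set $S_T\overline U$ is at positive distance from the complement of $U$. By Lemma 6.1, there is $c>0$ such that $\mathbb P(\hat\mu_T\notin U)\le e^{-cM}$ whenever $\hat\mu_0\in U$ and $M$ is large. For the stationary process and any $n\ge1$, it follows that
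$$\mathbb P(\hat\mu_0\notin U,\ \hat\mu_{nT}\in U)=\mathbb P(\hat\mu_0\in U,\ \hat\mu_{nT}\notin U)\le ne^{-cM}.\tag{6.1}$$

Choose $h,\tau,t$ with $|h|^2\tau<c$ and $S_tS^h_\tau\mu\in U$. Enlarging $t$, we may assume that $\tau+t=nT$. Let $O$ be an open neighbourhood of $\mu$, disjoint from $U$, with $S_tS^h_\tau\overline O\subset U$.

Let $\mathbb Q$ be the law of (2.1) when $h\cdot x$ is added to the landscape during $[0,\tau]$. Two applications of Lemma 6.1 give $\mathbb Q(\hat\mu_{nT}\in U)\ge1/2$ for large $M$, uniformly over $\hat\mu_0\in O$.

The added drift $h_ix_i(1-x_i)$ is the diffusion coefficient times a function bounded by $|h_i|/2$. By Girsanov's theorem,
$$\mathbb E\big[(d\mathbb Q/d\mathbb P)^2\big]\le e^{M|h|^2\tau/4}.$$
The Cauchy–Schwarz inequality now yields $\mathbb P(\hat\mu_{nT}\in U)\ge\frac14e^{-cM/4}$ whenever $\hat\mu_0\in O$. With (6.1), we get $\Pi_M(O)\le4ne^{-3cM/4}\to0$. Since $O$ is open, every limiting state vanishes on it. ∎

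### 6.2. Two loci: failure of Wright's formula

*Proof of Theorem 2.6, part 2.* By Theorem 2.4, every recurrent law other than $\pi^*$ lies on a non-constant periodic orbit. So it suffices to apply Lemma 6.2 to $\pi^*$.

Let $D$ be a small closed ellipse around the source $p^*$, given by a quadratic Lyapunov function that increases strictly along the flow in $D\setminus\{p^*\}$. Put $U=\Theta^{-1}(\mathbb R^2\setminus D)$. Then $S_t\overline U\subset U$ for $t>0$, and $\pi^*\notin\overline U$. Moreover, every $\nu$ with $\Theta(\nu)\ne p^*$ eventually enters $U$.

Take $h=(1,0)$ and $\nu_\tau=S^h_\tau\pi^*$. For small $\tau$, (2.3) gives $\mathrm{Was}(\nu_\tau,\pi^*)\le\tau$, while
$$m_1(\nu_\tau)-m_1(\pi^*)=\tau\int x_1(1-x_1)\,d\pi^*+o(\tau).$$
The stationary form of (3.1) with $n=(2,0)$ shows that this integral equals $\kappa p_1^*(1-p_1^*)+O(\varepsilon)$, which tends to $\kappa/4$ as $\varepsilon\to0$.

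If $\varepsilon$ is small, (3.3) therefore gives $\Theta(\nu_\tau)\ne p^*$ for all small $\tau>0$. The cost $|h|^2\tau=\tau$ is arbitrarily small, so Lemma 6.2 applies. ∎

### 6.3. One locus: validity of Wright's formula

For $L=1$ the dynamics preserves the stochastic order. For finite-dimensional cooperative systems, concentration of stationary laws on equilibria was studied by Benaïm and Hirsch [4]. We give a direct argument, which applies the sliding method [5] in the time variable. A selective push of size $h$ lets a solution dominate time shifts of size about $ht$ by time $t$, at a cost of only $h^2t$.

*Proof of Theorem 2.6, part 1.* There are three steps.

**Step one – The response to a prescribed migrant pool.** For measurable $u:\mathbb R\to[0,1]$, let $P^u_{s,t}$ be the transition kernel of (2.2) with $\mathbb E[X_t]$ replaced by $u(t)$. We claim that there are $C,\lambda>0$, independent of $u$, such that
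$$\mathrm{Was}(\mu P^u_{s,t},\nu P^u_{s,t})\le Ce^{-\lambda(t-s)}\,\mathrm{Was}(\mu,\nu).\tag{6.2}$$

Run two copies $X\le Y$ independently until they meet, and together afterwards. Put $D=Y-X$. Let $K>0$ be a Lipschitz constant of $a(x)=x(1-x)W'(x)$. Since $a(0)=a(1)=0$,
$$a(Y)-a(X)\le K\min(D,1-D)\le2KD(1-D).$$
Before the meeting time, the drift of $D$ is therefore at most $-\gamma D+2KD(1-D)$. Its quadratic variation grows at rate $X(1-X)+Y(1-Y)\ge D(1-D)$.

Let $\omega(D)=1-e^{-4KD}$. By Itô's formula, the drift of $\omega(D)$ is at most
$$-\gamma D\,\omega'(D)\le-\gamma e^{-4K}\omega(D).$$
As $\omega(D)$ is comparable to $D$ on $[0,1]$, this proves (6.2).

Letting $s\to-\infty$, we obtain a unique family $(\nu^u_t)_{t\in\mathbb R}$ with $\nu^u_sP^u_{s,t}=\nu^u_t$. Put $\Psi u(t)=m(\nu^u_t)$. The operator $\Psi$ commutes with time shifts, and it is monotone by comparison.

By (2.3), changing $u$ to $v$ on a unit interval moves the law at its right end by at most $C$ times the integral of $|u-v|$ over that interval. Changing one interval at a time and using (6.2), we get
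$$|\Psi u(t)-\Psi v(t)|\le C\int_0^\infty e^{-\lambda s}|u(t-s)-v(t-s)|\,ds.\tag{6.3}$$

For constant $u$, we have $\Psi u=\Phi(u):=m(\pi_u)$. The function $\Phi$ is analytic on a neighbourhood of $[0,1]$, and $\Phi(0)>0$. So it has finitely many fixed points in $[0,1]$, which is the first assertion.

**Step two – A trap.** Let $\mu$ be recurrent. Then $\mu\in\mathcal A(S)$, so $\mu$ is the value at time $0$ of a solution defined for all $t\in\mathbb R$. The mean $m(t)$ of this solution is Lipschitz and satisfies $m=\Psi m$.

If $m$ is constant on $[0,\infty)$, then (6.2) and recurrence show that $\mu$ is a self-consistent Wright distribution. Suppose it is not constant there. It suffices to show that Lemma 6.2 applies to $\mu$.

By recurrence, $\liminf_{t\to\infty}m(t)<\limsup_{t\to\infty}m(t)$. Choose $u$ strictly between these values with $\Phi(u)\ne u$. Exchanging the alleles if necessary, assume that $\Phi(u)>u$. Fix $T>0$ with $Ce^{-\lambda T}<\Phi(u)-u$, where $C$ is the constant in (6.2).

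Suppose that the mean of a solution is at least $u$ on $[t-T,t]$. By comparison with the constant migrant pool $u$, its mean at time $t$ is at least $\Phi(u)-Ce^{-\lambda T}>u$. By continuity, the mean then stays above $u$ forever. This remains true if a push $h\ge0$ acts during part of the time.

Consequently, the open set
$$U=\{\nu:\ m(S_s\nu)>u\text{ for all }s\in[0,T]\}$$
satisfies $S_t\overline U\subset U$ for $t\ge T$. Moreover $\mu\notin\overline U$, because $\liminf m(t)<u$.

**Step three – Sliding.** For $0<h\le1$, let $n(t)=m(S^h_t\mu)$ for $t\ge0$, and $n(t)=m(t)$ for $t\le0$. We first show that, for some $c_1>0$ independent of $h$,
$$n(t)\ge\Psi n(t)+c_1h\,\mathbf 1_{\{t\ge1\}}\qquad(t\in\mathbb R).\tag{6.4}$$
For $t\le0$ this is an equality. For $t\ge0$, let $Y$ and $X$ be the diffusions with migrant pool $n$, with and without the push. Give them the same starting point, of law $\mu$, and the same Brownian motion. Then $Y\ge X$, $\mathbb E[Y_t]=n(t)$ and $\mathbb E[X_t]=\Psi n(t)$. Itô's formula gives
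$$\frac d{dt}\mathbb E[Y(1-Y)]\ge\tfrac12\min(\theta_{0,1},\theta_{1,1})-C\,\mathbb E[Y(1-Y)],$$
$$\frac d{dt}\mathbb E[Y-X]\ge h\,\mathbb E[Y(1-Y)]-C\,\mathbb E[Y-X].$$
The first inequality bounds $\mathbb E[Y_t(1-Y_t)]$ away from $0$ for $t\ge1/2$. The second then yields (6.4).

Next, for $\alpha\ge0$, put $\phi(t)=t-\alpha(t-1)^+$ and $v=m\circ\phi$. We have $v(t)=\Psi m(\phi(t))$ and $|\phi(t-s)-(\phi(t)-s)|\le\alpha s$ for $s\ge0$. Since $m$ is Lipschitz, (6.3) gives
$$v(t)\le\Psi v(t)+C_1\alpha\,\mathbf 1_{\{t\ge1\}}.$$

Suppose that $C_1\alpha\le c_1h$. Then (6.4), the monotonicity of $\Psi$ and (6.3) imply, for $t\ge0$,
$$(v-n)^+(t)\le\Psi(v\vee n)(t)-\Psi n(t)\le C\int_0^t(v-n)^+(s)\,ds.$$
By Gronwall's lemma,
$$n(t)\ge m\big(t-\alpha(t-1)\big)\qquad\text{for all }t\ge1\text{ and }0\le\alpha\le c_1h/C_1.\tag{6.5}$$

Now take a large time $\tau$ with $m(\tau)\ge u$, and set $h=C_1T/(c_1(\tau-1))$. For $t\in[\tau,\tau+T]$, apply (6.5) with $\alpha=(t-\tau)/(t-1)$. This gives $n(t)\ge m(\tau)\ge u$. By Step two, $S^h_{\tau+T}\mu\in U$.

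The cost $h^2(\tau+T)$ tends to $0$ as $\tau\to\infty$ along such times. Lemma 6.2 therefore applies to $\mu$. ∎

## 7. Closing remarks and future research

Subdivision and random drift are enough to make constant fitnesses act like arbitrary frequency-dependent selection. In particular, the island model has no general strict Lyapunov function, and uniqueness of its invariant law does not imply ergodicity.

Our constructions use dominance. If $W$ is affine in each variable, as for a haploid pathogen, the displacement in (2.4) has no effect and $F$ is a gradient system. We do not know whether the haploid island model is universal beyond first order in the strength of selection.

For one locus with several self-consistent distributions, Theorem 2.6 does not say which of them a large finite system selects. For three loci, it is natural to ask whether a limiting state can be the physical measure of a strange attractor.

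Finally, our landscapes and mutation rates are designed for the purpose. Formula (2.4) gives a finite-dimensional way to study how often cycles arise for random or empirical fitness landscapes.

## Appendix A. Proof of Lemma 3.1

There is $K=K(d,r)\ge1$ such that
$$\|\Gamma\sigma\|_r\le K\|\Gamma\|_r\|\sigma\|_r,\qquad\|h\circ\varphi_s\|_r\le Ke^{K\|v\|_r|s|}\|h\|_r,\tag{A.1}$$
where $\varphi$ is the flow of any field $v$ on $\mathbb R^d$. The first bound is Leibniz's rule. For the second, the variational equations show that composition with $\varphi_s$ is uniformly bounded on $C^{r,1}$ when $\|v\|_r\le1$ and $|s|\le1$. One then iterates and rescales time.

Put $\eta_0=1/(8K^2)$ and $\lambda=1/A$. All constants below, and all smallness conditions on $\varepsilon$, depend only on $d$, $r$ and $A$.

**Step one – An invariant graph.** For $\sigma:\mathbb R^d\to\ell^\infty(I)$ with $\|\sigma\|_r\le1$, set
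$$v_\sigma(z)=\varepsilon f(z,\sigma(z)),\qquad H_\sigma(z)=\Gamma(z)\sigma(z)+\varepsilon g(z,\sigma(z)).$$
Then $\|v_\sigma\|_r\le C_1\varepsilon$ and $\|H_\sigma\|_r\le K\eta_0\|\sigma\|_r+C_1\varepsilon$. With $\varphi^\sigma$ the flow of $v_\sigma$, define
$$(\mathcal T\sigma)_n(z)=\int_{-\infty}^0\lambda_ne^{\lambda_ns}\,(H_\sigma)_n(\varphi^\sigma_sz)\,ds.$$
If $KC_1\varepsilon\le\lambda/2$, then (A.1) gives
$$\|\mathcal T\sigma\|_r\le2K\|H_\sigma\|_r\le\tfrac14\|\sigma\|_r+2KC_1\varepsilon.$$
So, for small $\varepsilon$, $\mathcal T$ preserves the set $\Sigma=\{\sigma:\|\sigma\|_r\le4KC_1\varepsilon\}$. This set is complete for the supremum norm, by the Arzelà–Ascoli theorem applied to each coordinate.

For $\sigma,\sigma'\in\Sigma$, we have
$$\|H_\sigma-H_{\sigma'}\|_\infty\le\big(\tfrac18+A\varepsilon\big)\|\sigma-\sigma'\|_\infty,\qquad|\varphi^\sigma_sz-\varphi^{\sigma'}_sz|\le A\varepsilon|s|e^{C_1\varepsilon|s|}\|\sigma-\sigma'\|_\infty.$$
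Since $H_\sigma$ is $C\varepsilon$-Lipschitz, $\mathcal T$ is a contraction with constant at most $\frac18+C\varepsilon$.

Let $\sigma$ be its fixed point, and put $G=v_\sigma$ and $\varphi=\varphi^\sigma$. Differentiating the identity $\sigma=\mathcal T\sigma$ along $\varphi$ gives
$$D\sigma_n\cdot G=-\lambda_n(\sigma-H_\sigma)_n.\tag{A.2}$$

The difference $f(\cdot,\sigma(\cdot))-f(\cdot,0)$ and its derivatives up to order $r$ are $O(\varepsilon)$, because $\|\sigma\|_r\le C\varepsilon$ and $D^rf$ is Lipschitz. If moreover $\|f\|_{r+1}\le A$, the Lipschitz constant of its $r$-th derivative is $O(\varepsilon)$ too. **The estimate $\|\varepsilon^{-1}G-f(\cdot,0)\|_r\le C\varepsilon$ in Lemma 3.1 is to be read with this additional hypothesis on $f$.** It holds in both applications. In Section 3.3, $f$ is a polynomial. In Section 4, one invokes Theorem 2.2 with $r+1$ in place of $r$, so that all the $O(\delta)$ bounds hold in $\|\cdot\|_{r+1}$. By (c), $G$ is inward for small $\varepsilon$.

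**Step two – Attraction to the graph.** We use the following observation twice. Suppose that $w(t)$ is bounded in $\ell^\infty(I)$ and that
$$\dot w_n=-\lambda_n(w_n-\rho_n),\qquad|\rho_n(t)|\le\tfrac14\|w(t)\|+ke^{-\lambda t/2}.$$
Then
$$\|w(t)\|\le\big(2\|w(0)\|+4k\big)e^{-\lambda t/2}.\tag{A.3}$$
Indeed, variation of constants shows that $N_T=\sup_{t\le T}e^{\lambda t/2}\|w(t)\|$ satisfies $N_T\le\|w(0)\|+N_T/2+2k$.

Along an orbit of $S$, let $w=y-\sigma(p)$. By (a) and (A.2), $\dot w_n=-\lambda_n(w_n-\rho_n)$ with
$$\rho_n=\big(\Gamma(p)w+\varepsilon[g(p,y)-g(p,\sigma(p))]\big)_n-\frac\varepsilon{\lambda_n}D\sigma_n(p)\cdot\big[f(p,y)-f(p,\sigma(p))\big].$$
Thus $|\rho_n|\le(\frac18+C\varepsilon)\|w\|\le\frac14\|w\|$. Since $\|w(0)\|\le4$, (A.3) gives $\|w(t)\|\le8e^{-\lambda t/2}$.

Every point of $\mathcal A(S)$ lies in $S_tE$ for all $t$, so $y=\sigma(p)$ on $\mathcal A(S)$. Therefore $p$ is injective on $\mathcal A(S)$ and $p\circ S_t=\varphi_t\circ p$ there. Since $S_t\mathcal A(S)=\mathcal A(S)$, it also follows that $p(\mathcal A(S))\subset\mathcal A(G)$.

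**Step three – The asymptotic phase.** Along an orbit, $|\dot p-G(p)|\le A\varepsilon\|w\|$. Hence
$$\Big|\frac d{dt}\varphi_{-t}\big(p(S_te)\big)\Big|\le C\varepsilon\,e^{C_1\varepsilon t-\lambda t/2}.$$
For small $\varepsilon$, the limit $\Theta(e)=\lim_{t\to\infty}\varphi_{-t}(p(S_te))$ therefore exists uniformly in $e$. The map $\Theta$ is continuous and satisfies $\Theta\circ S_t=\varphi_t\circ\Theta$. It equals $p$ on $\mathcal A(S)$.

Integrating the same estimate along the orbit that starts at $S_te$ gives
$$|p(S_te)-\varphi_t\Theta(e)|\le C\varepsilon\,e^{-\lambda t/2}\qquad(e\in E,\ t\ge0).\tag{A.4}$$
This proves (R1).

Now suppose that $\Theta(e)=\Theta(e')$. Let $\tilde p(t)$ and $\tilde y(t)$ be the differences of the coordinates of the two orbits. By (A.4), $N=\sup_te^{\lambda t/2}|\tilde p(t)|$ is finite. Applying (A.3) to $\tilde y$ with $k=CN$ gives
$$\|\tilde y(t)\|\le\big(2\|\tilde y(0)\|+CN\big)e^{-\lambda t/2}.$$
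Integrating the equation for $\tilde p$ from $t$ to $\infty$, we find $N\le C\varepsilon(N+\|\tilde y(0)\|)$. For small $\varepsilon$, this yields $|\tilde p(0)|\le N\le C\varepsilon\|\tilde y(0)\|$, which is the last assertion of the lemma.

**Step four – Surjectivity.** It remains to show that $\mathcal A(G)\subset p(\mathcal A(S))$. By (b) and (c), there is $c_0>0$, independent of $\varepsilon$, such that $G_k>0$ on $Q_d\cap\{z_k\le c_0\}$ and $G_k<0$ on $Q_d\cap\{z_k\ge1-c_0\}$. Backward orbits starting in these strips leave $Q_d$. Hence $\mathcal A(G)\subset[c_0,1-c_0]^d$.

Let $z\in\mathcal A(G)$ and $t>0$, so that $\varphi_{-t}z\in\mathcal A(G)$. By (A.4) at time $0$, the map $\Theta\circ\iota$ is within $C\varepsilon<c_0$ of the identity. The continuous map
$$q\mapsto\varphi_{-t}z+q-\Theta(\iota q)$$
therefore sends $Q_d$ into itself, and it has a fixed point $q_t$ by Brouwer's theorem.

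Then $\varphi_t\Theta(\iota q_t)=z$, and (A.4) shows that $p(S_t\iota q_t)\to z$ as $t\to\infty$. Any limit point of $S_t\iota q_t$ lies in $\mathcal A(S)$ and is mapped to $z$ by $p$. So $p$ is a continuous bijection from the compact set $\mathcal A(S)$ onto $\mathcal A(G)$, and (R2) follows. ∎
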